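# A hidden Fermi surface in orientationally disordered fullerides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged band structure of $M_3$C$_{60}$ depends on the sign assigned to the $t_{1u}$ orbitals in one of the two molecular orientations. We prove that reversing the conventional sign gives the best virtual crystal among all orbital frames that depend only on each molecule's own orientation. For the Gelfand–Lu Hamiltonian this crystal carries 71% of the exact second moment of the density of states and 96% of the third, against 20% and −0.3% for the virtual crystal of Mele and Erwin. It also removes their factor-of-two error in the bandwidth, and it has a different Fermi surface. Exact bounds show that waves on its inner sheet travel at least 14.9–17.8 Å along the three principal directions before their survival probability halves. The corresponding distance is below 8.7 Å everywhere on the earlier surface. A single-site approximation gives mean free paths of 17–23 Å and 2–4 Å, respectively.

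## I. Introduction

The alkali fullerides $M_3$C$_{60}$ ($M$ = K, Rb) are superconductors [1] whose conduction band is formed from the threefold-degenerate $t_{1u}$ level of the molecule. The molecules occupy an fcc lattice, and each takes one of two orientations nearly at random [2]. Gelfand and Lu (GL) [3] and Satpathy *et al.* [4] showed that this merohedral disorder changes the hopping amplitudes by amounts comparable to the amplitudes themselves. Yildirim *et al.* [5] expanded the Hamiltonian about its orientational average, and Deshpande *et al.* [6] constructed an effective medium for it.

Mele and Erwin [7] took the problem into momentum space. They inferred a mean free path of about 20 Å from the contribution of closed rings to the density of states. They also found an effective Fermi surface resembling that of the averaged Hamiltonian, which consists of three nearly two-dimensional bands. They noted, however, that this virtual crystal has only about half the true bandwidth.

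The hopping constants have also been fitted to local-density (LDA) bands [8], and the two-dimensional picture has been used in comparisons with the cuprates [9]. Recent theories of the correlated state start from ordered crystals [10], although the disorder can now be imaged directly [11]. To our knowledge, Ref. [7] remains the reference description of the disordered phase in momentum space.

References [6,7] emphasize that hopping amplitudes depend on the orbital basis chosen on each molecule. It follows that the averaged Hamiltonian does too, and in this paper we optimize that choice. Our central result is that most of the apparent disorder is a sign which can be removed on every bond at once. Removing it exposes a second band structure, whose Bloch waves are faster and longer lived than those of Ref. [7].

The sign transformation is the one Mattis used for spin glasses [12]. We also borrow the doubled basis of Blackman, Esterling and Berk [13], the configuration-space viewpoint of Mookerjee [14], and the use of spectral moments from alloy theory [15]. The formulas and inequalities of Sections II–V are exact for the one-electron model with independent orientations. Section VI is an approximation.

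## II. Six-Band Formulation

We begin by writing the Hamiltonian so that the two sign conventions appear on an equal footing. We set $\hbar=1$, measure energies in units of $t\approx14$ meV, and take the cubic lattice constant to be $a=14.24$ Å.

Let $\sigma_i=\pm1$ be independent, equally likely orientations, and let $\langle\cdots\rangle$ denote their average. With the orbitals $x,y,z$ referred to the crystal axes, the nearest-neighbor hopping matrix is [5,7]

$$t_{ij}=t^{(0)}+t^{(1)}\sigma_i+t^{(2)}\sigma_j+t^{(3)}\sigma_i\sigma_j . \tag{1}$$

On the (110) bond, $t^{(0)}=t_+$ and $t^{(3)}=t_-$, where

$$t_\pm=\frac14\begin{pmatrix}\alpha_\pm&-\gamma_\pm&0\\-\gamma_\pm&\alpha_\pm&0\\0&0&\beta_\pm\end{pmatrix},\qquad t^{(1)}=t^{(2)T}=\frac14\begin{pmatrix}-p&-q&0\\q&p&0\\0&0&0\end{pmatrix}. \tag{2}$$

The other bonds follow from the group $T_h$ of sign changes and cyclic permutations of the axes. Table I lists the constants. Numbers in the text refer to the GL set, which was used in Ref. [7], unless stated otherwise.

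Introduce the $3\times6$ matrix $\chi_i^T=(\mathbf 1,\ \sigma_i\mathbf 1)$. Then

$$t_{ij}=\chi_i^T\,\mathsf T_{ij}\,\chi_j,\qquad \mathsf T_{ij}=\mathsf T_{ji}=\begin{pmatrix}t^{(0)}&t^{(2)}\\t^{(1)}&t^{(3)}\end{pmatrix}, \tag{3}$$

where $\mathsf T$ is real, symmetric and nonrandom. If $\mathsf S$ exchanges the upper and lower three components,

$$\chi_i\chi_i^T=1+\sigma_i\mathsf S,\qquad \sigma_i\chi_i^T=\chi_i^T\mathsf S . \tag{4}$$

We call the conventional basis the *even frame* ($+$). Its virtual crystal has hopping $t^{(0)}$. Multiplying the orbitals on site $i$ by $\sigma_i$ gives the *odd frame* ($-$), whose virtual crystal has hopping $t^{(3)}$.

Because $T_h$ acts irreducibly on the orbitals, any product $Q$ of the matrices (2), summed over the twelve bonds $\tau$, gives $4(\mathrm{tr}\,Q)\mathbf 1$. Define

$$w_\pm=\tfrac14(2\alpha_\pm^2+\beta_\pm^2+2\gamma_\pm^2),\qquad w_1=\tfrac12(p^2+q^2),\qquad W_\pm=w_\mp+w_1 . \tag{5}$$

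Thus $W_+=84.93$ and $W_-=27.22$. With $\Pi_0=\mathrm{diag}(0,\mathbf 1)$, and using $\mathrm{tr}\,t_\pm t^{(1)}=0$, we have

$$\sum_\tau\mathsf T\,\Pi_0\mathsf T=\mathrm{diag}(w_1,w_-),\qquad \sum_\tau\mathsf T^2=\mathrm{diag}(W_-,W_+). \tag{6}$$

The exact second moment of the density of states is $m_2=w_++w_-+2w_1$. The two virtual crystals have second moments $w_+$ and $w_-$.

## III. Optimal Virtual Crystal

In this section we compare the odd frame with every other frame of its kind. On each of the $N$ sites choose two arbitrary unitary $3\times3$ matrices $U_i(\pm1)$, which may differ from site to site. The transformed Hamiltonian $H^U$ has hopping $U_i(\sigma_i)^\dagger t_{ij}U_j(\sigma_j)$.

A mean-square deviation is smallest about the mean. Hence every nonrandom reference Hamiltonian $H_{\rm ref}$, of any range, satisfies

$$\frac1{3N}\left\langle\mathrm{Tr}\,(H^U-H_{\rm ref})^2\right\rangle\ge m_2-w[U],\qquad w[U]=\frac1{3N}\mathrm{Tr}\,\langle H^U\rangle^2, \tag{7}$$

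with equality for $H_{\rm ref}=\langle H^U\rangle$. The best frame is the one that maximizes $w[U]$.

Write $U_i(\sigma_i)=\chi_i^TV_i$, where the upper and lower blocks of $V_i$ are $[U_i(1)\pm U_i(-1)]/2$. Unitarity gives $V_i^\dagger V_i=\mathbf 1$, so $\Pi_i=V_iV_i^\dagger$ is a projector of rank three. By Eq. (4) the mean hopping is $V_i^\dagger\mathsf T_{ij}V_j$. Therefore

$$3Nw[U]=\sum_{ij}\mathrm{tr}\,(\Pi_i\mathsf T_{ij}\Pi_j\mathsf T_{ij}), \tag{8}$$

where the sum runs over ordered pairs of neighbors.

Put $\Pi_i=\Pi_0+\delta_i$, and let $a_i$ and $b_i$ be the diagonal blocks of $\Pi_i$. Since both $\Pi_i$ and $\Pi_0$ are projectors,

$$\delta_i^2=\Pi_i+\Pi_0-\Pi_i\Pi_0-\Pi_0\Pi_i=\mathrm{diag}(a_i,\ \mathbf 1-b_i).$$

Since $\mathrm{tr}\,\Pi_i=3$, these two blocks have the same trace,

$$x_i=\tfrac14\|U_i(1)+U_i(-1)\|_F^2,$$

where $\|\cdot\|_F$ is the Frobenius norm.

Now expand Eq. (8) using Eq. (6). The term without $\delta$ is $3Nw_-$. The linear term is $-2(w_--w_1)\sum_ix_i$. By the Schwarz inequality, the quadratic term obeys

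$$\sum_{ij}\mathrm{tr}\,(\delta_i\mathsf T_{ij}\delta_j\mathsf T_{ij})\le\sum_{ij}\|\delta_i\mathsf T_{ij}\|_F^2=m_2\sum_ix_i .$$

Adding the three terms gives

$$w[U]\le w_--(w_--w_+-4w_1)\,\frac1{3N}\sum_ix_i . \tag{9}$$

The coefficient $w_--w_+-4w_1$ is 37.2 for the GL constants and 29.3 for the LDA constants. In both cases the global maximum is therefore $w_-$. It is attained only when $U_i(-1)=-U_i(1)$ on every site. *The odd frame is the unique optimum, up to a nonrandom change of basis.*

The residual (7) falls from 90.05 in the even frame to 32.34 in the odd frame. For the LDA constants it falls from 86.19 to 39.70.

The reason is visible on a single bond. The largest eigenvalue of $t^{(3)}$ is $(\alpha_-+\gamma_-)/4=4.44$, and it belongs to the orbital polarized along $(1,-1,0)$. The mirror $x\leftrightarrow y$ preserves the bond, exchanges the two orientations, and reverses this orbital. The strongest hopping process thus carries the factor $\sigma_i\sigma_j$, and averaging in the even frame discards it.

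## IV. Bands and Density of States

We next examine the spectrum of the optimal crystal and test it against quantities that do not depend on the frame. With $c_\mu=\cos(k_\mu a/2)$ and $s_\mu=\sin(k_\mu a/2)$, the Fourier transform of $\mathsf T$ is

$$\mathsf T(k)=\begin{pmatrix}h_+&m\\m^T&h_-\end{pmatrix},\qquad
\begin{aligned}
h_{xx}&=\alpha c_x(c_y+c_z)+\beta c_yc_z, & h_{xy}&=h_{yx}=\gamma s_xs_y,\\
m_{xx}&=p\,c_x(c_z-c_y), & m_{xy}&=-m_{yx}=-q\,s_xs_y .
\end{aligned} \tag{10}$$

Here $h_\pm$ uses the constants with the same subscript, and the other elements follow by cyclic permutation.

The bands of Ref. [7] are those of $h_+$. They rise from $-9.10$ at $\Gamma$ and have a width of about $18t$. The levels of $h_-$ are:

- $18.22$ (threefold) at $\Gamma$;
- $-15.18$ and $-1.52$ (twofold) at $X$;
- $18.84$ and $-9.42$ (twofold) at $L$.

These levels span $34.0t$, close to the width of about $36t$ reported for the disordered solid [7]. No parameter has been adjusted.

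The two lower bands of $h_-$ pass through zero on the way out from $\Gamma$. They form an inner and an outer hole sheet, which touch along $\langle111\rangle$. The radius of the inner sheet is 0.21–0.23 Å$^{-1}$ in the principal directions (Table II). The third band dips just below zero near the lines $XW$, along which it is flat at $-1.52$.

The shortest closed rings provide a sharper test. On a ring with no repeated site, each factor $\chi_i\chi_i^T$ averages to the identity. The exact third moment of the density of states is therefore the zone average of $\frac13\mathrm{tr}\,\mathsf T(k)^3$. Only terms proportional to $c_x^2c_y^2c_z^2$ or $s_x^2s_y^2s_z^2$ survive, and each of these averages to $1/8$. We obtain

$$m_3=r_++r_--\tfrac34\left[p^2(\beta_++\beta_-)+q^2(\gamma_++\gamma_-)\right],\qquad r_\pm=\tfrac14(3\alpha_\pm^2\beta_\pm+\gamma_\pm^3), \tag{11}$$

where $r_\pm$ are the third moments of the two virtual crystals.

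Numerically $m_3=301.5$, while $r_-=288.5$ and $r_+=-0.85$. The odd crystal supplies 96% of the coherent amplitude around triangles, and the even crystal supplies essentially none. The LDA constants also give 96%.

## V. Spectral Widths and Lifetimes

We now bound the lifetimes of both kinds of Bloch wave in the fully disordered solid. Let $e$ be a unit eigenvector of $h_+(k)$ or $h_-(k)$ with eigenvalue $\varepsilon$, and set $u=(e,0)$ or $u=(0,e)$ accordingly. The wave and its normalized spectral function are

$$\psi_i=e^{ik\cdot R_i}\chi_i^Tu,\qquad A(E)=N^{-1}\left\langle\psi^\dagger\delta(E-H)\psi\right\rangle . \tag{12}$$

The spectral functions of Ref. [7] are the even ones. The odd ones describe the same eigenstates, projected onto $\sigma_ie^{ik\cdot R_i}$.

From Eqs. (3) and (4),

$$[(H-\varepsilon)\psi]_i=\chi_i^T\Big[e^{ik\cdot R_i}d+\sum_j\sigma_je^{ik\cdot R_j}\mathsf T_{ij}\mathsf Su\Big],\qquad d=(\mathsf T(k)-\varepsilon)u . \tag{13}$$

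Different products of the $\sigma$'s are orthogonal under the average, and $u^\dagger d=0$. It follows that $A(E)$ has mean exactly $\varepsilon$. By Eq. (6), its variance is

$$\Delta_\pm^2=W_\pm+y^2, \tag{14}$$

where $y=|d|$ equals $|m^Te|$ in the even frame and $|me|$ in the odd frame. Each wave is broadened mainly by the hopping of the *other* virtual crystal.

We will need two operator norms. Summing rows and columns in Eq. (10), with $|c_xc_y|+|s_xs_y|\le1$, gives

$$y\le\|m\|\le2p=5.06,\qquad \|h_-\|\le2\gamma_-+\beta_-=20.36 .$$

Equation (14) already locates the Fermi surface. Let $n=\int^{E_F}A\,dE$ be the occupation of the wave. The one-sided Chebyshev inequality gives

$$n\le\frac{\Delta^2}{\Delta^2+(\varepsilon-E_F)^2}\qquad(\varepsilon>E_F), \tag{15}$$

and the same bound holds for $1-n$ when $\varepsilon<E_F$.

For example, take $E_F=0$ and follow the odd $z$ branch along [001]. The exact occupation rises from below 0.08 at $\Gamma$ to above 0.89 at $X$. It can equal $1/2$ only between 0.18 and 0.28 Å$^{-1}$. Equation (15) gives no comparable localization in the even frame, where $\Delta_+>9.2$ is as large as half the virtual bandwidth.

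To measure propagation, consider the survival probability after a time $\theta$,

$$P(\theta)=\Big|\int A(E)e^{-iE\theta}dE\Big|^2 .$$

Let $\theta_{1/2}$ be the first time at which $P=1/2$. Define $\ell_{1/2}=v\theta_{1/2}$, where $v$ is the group velocity obtained from $\varepsilon(k)$. The Mandelstam–Tamm inequality [16] states that $P(\theta)\ge\cos^2(\Delta\theta)$ for $0\le\Delta\theta\le\pi/2$. Every odd wave in the zone therefore has

$$\theta_{1/2}\ge\frac{\pi}{4\Delta_-}>0.108 . \tag{16}$$

A large variance alone does not imply a short life, since it could come from the tails of $A(E)$. An upper bound for the even waves requires the fourth central moment $\mu_4=\langle|[(H-\varepsilon)^2\psi]_i|^2\rangle$.

We bound $\mu_4$ for all even waves with $|\varepsilon|\le3.1$. This range contains the entire half-filled Fermi surface of $h_+$. Indeed, the $\beta_+$ part of $h_+$ has median energy zero, and the remainder has norm at most $2|\alpha_+|+2|\gamma_+|=3.06$.

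Apply $H-\varepsilon$ to Eq. (13), and sort the terms by the number of factors $\sigma$ on sites other than $i$. The result is $\chi_i^T(F_0+F_1+F_2)$, with

$$\begin{aligned}
F_0&=e^{ik\cdot R_i}\left[(\mathsf T(k)-\varepsilon)d+W_+u\right],\\
F_1&=\sum_{l\ne i}\sigma_l\Big\{e^{ik\cdot R_l}\mathsf T_{il}\mathsf Sd+e^{ik\cdot R_l}\left[(\mathsf T^2)_{il}-\varepsilon\mathsf T_{il}\right]\mathsf Su+e^{ik\cdot R_i}\mathsf S\mathsf T_{il}\mathsf S\mathsf T_{li}\mathsf Su\Big\},\\
F_2&=\sum_j\sum_{l\ne i}\sigma_j\sigma_l\,e^{ik\cdot R_l}\,\mathsf T_{ij}\mathsf S\mathsf T_{jl}\mathsf Su ,
\end{aligned} \tag{17}$$

where $(\mathsf T^2)_{il}=\sum_j\mathsf T_{ij}\mathsf T_{jl}$. The three groups are orthogonal, so $\mu_4=\sum_n\langle|F_n|^2\rangle$.

For $F_0$, the norm bounds above and $d=(0,m^Te)$ give

$$|F_0|^2\le W_+^2+(2W_++5.06^2+23.46^2)\,y^2\le7213+746y^2 .$$

In $F_2$, at most two paths share a given product $\sigma_j\sigma_l$. Equation (6) then gives

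$$\langle|F_2|^2\rangle\le2(w_-W_-+w_1W_+)<5216 .$$

The three parts of $F_1$ have mean-square norms

$$W_-y^2,\qquad L_4-W_+^2-2\varepsilon L_3+\varepsilon^2W_+,$$

and

$$4\|t^{(0)}t^{(3)}+t^{(2)}t^{(2)}\|_F^2+4\|t^{(1)}t^{(3)}+t^{(3)}t^{(2)}\|_F^2=12.6 .$$

Here $L_n\mathbf 1$ is the zone average of the lower diagonal block of $\mathsf T(k)^n$. The calculation leading to Eq. (11) gives

$$L_3=r_--\tfrac14\left[p^2(2\beta_-+\beta_+)+q^2(2\gamma_-+\gamma_+)\right]=281.6 .$$

For $L_4$ we need two blocks of $\mathsf T(k)^2$, namely $K=h_-^2+m^Tm$ and $J=h_+m+mh_-$. Their independent elements are

$$\begin{aligned}
K_{xx}={}&76.12\,c_x^2(c_y^2+c_z^2)+92.58\,s_x^2(s_y^2+s_z^2)+2.31\,c_y^2c_z^2\\
&+126.64\,c_x^2c_yc_z+25.38\,c_xc_yc_z(c_y+c_z),\\
K_{xy}={}&s_xs_y\left[167.23\,c_xc_y+88.02\,c_z(c_x+c_y)+84.89\,s_z^2\right],\\
J_{xx}={}&(c_z^2-c_y^2)(21.20\,c_x^2-21.40\,s_x^2)-19.33\,c_xc_yc_z(c_z-c_y),\\
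J_{xy}={}&s_xs_y\left[-44.05\,c_xc_y+20.79\,c_xc_z+5.38\,c_yc_z+15.52\,s_z^2\right].
\end{aligned} \tag{18}$$

Zone averages, denoted by a bar, factorize over the three axes, with $\overline{c^2}=1/2$, $\overline{c^4}=\overline{s^4}=3/8$ and $\overline{c^2s^2}=1/8$. Thus

$$\begin{aligned}
L_4-W_+^2&=(\overline{K_{xx}^2}-W_+^2)+2\overline{K_{xy}^2}+\overline{J_{xx}^2}+2\overline{J_{xy}^2}\\
&\simeq2560+3194+127+135<6020 .
\end{aligned}$$

For $|\varepsilon|\le3.1$ the second part of $F_1$ consequently has norm below 92.7. The triangle inequality gives $\langle|F_1|^2\rangle\le(96.3+5.22y)^2$. Collecting the three groups,

$$\mu_4\le21710+1006y+774y^2<4\Delta_+^4 . \tag{19}$$

The last step holds because the difference of the two sides is at least $7140-1006y-95y^2+4y^4$. For $y\le5.06$ this exceeds $7140-5091-565>0$.

It remains to convert Eq. (19) into a lifetime. Let $\omega$ be the difference of two energies drawn independently from $A(E)$. Then $P(\theta)$ is the mean of $\cos\omega\theta$. The mean of $\omega^2$ is $2\Delta_+^2$, and the mean of $\omega^4$ is $2\mu_4+6\Delta_+^4<14\Delta_+^4$.

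Consider the function

$$f(x)=\frac{1-\cos\sqrt x}{x}=\frac12\prod_{n\ge1}\Big(1-\frac{x}{4\pi^2n^2}\Big)^2 .$$

On $[0,4\pi^2]$ it is a product of nonnegative decreasing linear factors, so it is convex and decreasing. Replacing it by zero beyond $4\pi^2$ gives a convex, decreasing lower bound on the whole half-line. Jensen's inequality with weight $\omega^2$ now yields

$$1-P(\theta)\ge2\Delta_+^2\theta^2f(7\Delta_+^2\theta^2)=\tfrac27\left[1-\cos(\sqrt7\,\Delta_+\theta)\right]$$

for $\sqrt7\,\Delta_+\theta\le2\pi$. The right side exceeds $1/2$ at $\Delta_+\theta=0.915$. Hence

$$\theta_{1/2}<\frac{0.915}{\Delta_+}<0.0993 . \tag{20}$$

By Eqs. (16) and (20), *every wave of the odd crystal has a longer half-life than every wave on the Fermi surface of the even crystal.*

The contrast in distance is larger. Row sums of the derivative of $h_+$ bound its velocity in any direction by $\frac a2(2|\alpha_+|+|\beta_+|+2|\gamma_+|)=6.11a$. Thus $\ell_{1/2}<8.7$ Å on the entire even surface, and Table II gives upper bounds of 2.9–6.3 Å along the principal directions.

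On the inner odd sheet, Eq. (16) gives $\ell_{1/2}\ge17.8$, $16.8$ and $14.9$ Å along [001], [110] and [111]. These values are for $\varepsilon=0$. We have not determined the exact Fermi energy, but all three bounds stay above 12.9 Å throughout $|\varepsilon|\le3$.

With the LDA constants the three lower bounds at $\varepsilon=0$ are 8.4, 14.7 and 13.3 Å. We have established the upper bound (20) only for the GL constants.

## VI. Effective Medium Estimate

The bounds above concern the first half of the decay, which is not exponential. To estimate a conventional mean free path at the Fermi energy, we use the single-site approximation of Ref. [13].

In this approximation the Fourier transform of $\langle\chi_iG_{ij}(z)\chi_j^T\rangle$, with $G=(z-H)^{-1}$, is replaced by

$$\left[z-\mathsf T(k)-\mathrm{diag}(\Sigma_+,\Sigma_-)\right]^{-1}.$$

Write its on-site blocks as $(z-\Sigma_\pm-\Phi_\pm)^{-1}$, where $\Phi_\pm$ describe excursions into the medium. A real molecule placed at the origin couples to the medium through $\chi_0$. For either orientation its Green's function is $g=(z-\Phi_+-\Phi_-)^{-1}$. Equating both on-site blocks to $g$ gives

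$$\Sigma_+=\Phi_-,\qquad\Sigma_-=\Phi_+ . \tag{21}$$

We solve these equations keeping only retraceable paths [17], to leading order in the inverse coordination number. Equation (6) then gives $\Sigma_\pm=W_\pm g$ and $g^{-1}=z-m_2g$. Half filling corresponds to $E_F=0$, where the damping rates $\Gamma_\pm=-\mathrm{Im}\,\Sigma_\pm$ are

$$\Gamma_+=\frac{W_+}{\sqrt{m_2}}=8.02,\qquad\Gamma_-=\frac{W_-}{\sqrt{m_2}}=2.57 . \tag{22}$$

On a symmetry line, $m$ couples each wave to a single level $\varepsilon'$ of the other frame. Eliminating that level, and neglecting the shift of the crossing, gives

$$\ell\simeq\frac{v}{2}\left[\Gamma_\pm+\frac{y^2\,\Gamma_\mp}{\varepsilon'^2+\Gamma_\mp^2}\right]^{-1}. \tag{23}$$

The result is 17–23 Å on the inner odd sheet and 2–4 Å on the even surface (Table II).

The same solution can be compared with the cluster calculation of Ref. [7]. It puts the maximum of the even spectral function at the zone center near $-17t$. The reported peak is at $-15.4t$, whereas the even virtual crystal gives $-9.1t$.

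## VII. Discussion

Mele and Erwin deduced a length of about 20 Å from the density of states, which does not depend on the frame. Our results support that length and assign it to a different Fermi surface. For exponential decay, a mean free path of 20 Å corresponds to $\ell_{1/2}\approx14$ Å. The inner odd sheet exceeds this value in all three principal directions, and Eq. (20) excludes it on the even surface.

The odd bands were hidden in Ref. [7] because the random factor $\sigma_i$ spreads their weight over the whole zone. This is a static counterpart of the way an Ising variable hides the Fermi surface of an orthogonal metal [18].

The odd bands need not be hidden from photoemission. The crystal-frame orbitals can be written $\varphi_\mu^\sigma=\varphi_\mu^{\rm even}+\sigma\varphi_\mu^{\rm odd}$. For a final state independent of the orientations, the emission amplitude from site $i$ then has the form $M_++\sigma_iM_-$. Its second term couples directly to the odd waves of Eq. (12).

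The two weights can be evaluated in the usual model of the $t_{1u}$ orbital as an $l=5$ spherical harmonic. In that model $\varphi^\sigma_\mu\propto\partial_\mu I_\sigma$, where $I_\sigma=r^6\sum_bP_6(\hat n_b^\sigma\cdot\hat r)$ is summed over the six fivefold axes. By rotational invariance, the normalized overlap of the orbitals in the two orientations equals that of $I_1$ and $I_{-1}$.

Up to sign, one fivefold axis has direction cosines $1$ and $1/\sqrt5$ (five times) with the axes of its own molecule. With the axes of the other orientation they are $0$, $2/\sqrt5$, $\phi/\sqrt5$ (twice) and $1/(\phi\sqrt5)$ (twice), where $\phi$ is the golden ratio. The corresponding sums of $P_6$ are $2.64$ and $-0.825$. By the addition theorem the overlap is their ratio, $-5/16$. The odd part therefore carries

$$\tfrac12\left(1+\tfrac5{16}\right)=\tfrac{21}{32}$$

of the orbital weight.

This modifies the experimental test proposed in Ref. [7], according to which disorder reverses the sign of the dispersion. A fully disordered sample should still show a hole-like band around $\Gamma$, along with the broader electron-like feature. A hole band with $k_F=0.20\pm0.01$ Å$^{-1}$ has been observed in K$_3$C$_{60}$ films [19], close to the radius of our inner sheet. Such films may be orientationally ordered [11], so this agreement does not yet test the theory.

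The advantage of the odd frame survives short-range orientational order [20]. If $\langle\sigma_i\rangle=0$ and neighbors have correlation $\eta$, the two mean hoppings become $t^{(0)}+\eta t^{(3)}$ and $t^{(3)}+\eta t^{(0)}$. The second moment in the odd frame is then larger by $(1-\eta^2)(w_--w_+)$. The sign change also leaves every on-site Coulomb, Jahn–Teller and pairing term unchanged. Thus $h_-$ can serve directly as a periodic starting point for correlated calculations on the disordered compounds.

Two questions remain open. Frames that also depend on the orientations of neighboring molecules lie outside Eq. (9) and may reduce the disorder further. In addition, our bounds concern finite times, and they do not establish that the eigenstates are extended.

## Tables

**Table I.** Hopping constants and moments, in units of $t$ and its powers. The GL row is obtained from Table I of Ref. [7] by rotating to the crystal axes. The LDA row is from Table I of Ref. [8]. In the notation of Ref. [8], the eight constants are $4A$, $4C$, $-4B$, $4D$, $4F$, $-4E$, $-4X$ and $-4Y$.

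| | $\alpha_+$ | $\beta_+$ | $\gamma_+$ | $\alpha_-$ | $\beta_-$ | $\gamma_-$ | $p$ | $q$ |
|---|---|---|---|---|---|---|---|---|
| GL | 0.03 | −9.16 | −1.50 | 8.35 | 1.52 | 9.42 | 2.53 | 1.96 |
| LDA | −0.80 | −11.08 | −0.40 | 5.00 | 4.48 | 10.96 | 2.64 | 1.28 |

| | $w_+$ | $w_-$ | $w_1$ | $m_2$ | $r_+$ | $r_-$ | $m_3$ |
|---|---|---|---|---|---|---|---|
| GL | 22.10 | 79.81 | 5.12 | 112.15 | −0.85 | 288.5 | 301.5 |
| LDA | 31.09 | 77.58 | 4.30 | 117.28 | −5.33 | 413.1 | 429.3 |

**Table II.** Branches along the symmetry lines (upper part) and their crossings of $\varepsilon=0$ for the GL constants (lower part). Here $c$ and $s$ refer to the nonzero components of $k$, and $v$ is the slope along the line. The expressions for $y$ are for the odd frame; for the even frame replace $q$ by $-q$. The shallow third odd band is omitted. The bounds on $\ell_{1/2}$ are exact, and the last column is the estimate (23).

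| Line | Polarization | $\varepsilon$ | $y$ |
|---|---|---|---|
| [001] | $z$ | $2\alpha c+\beta$ | 0 |
| [001] | $x,y$ | $\alpha+(\alpha+\beta)c$ | $p(1-c)$ |
| [110] | $z$ | $2\alpha c+\beta c^2$ | 0 |
| [110] | $x\mp y$ | $\alpha c^2+(\alpha+\beta)c\mp\gamma s^2$ | $\lvert pc(1-c)\pm qs^2\rvert$ |
| [111] | doublet | $(2\alpha+\beta)c^2-\gamma s^2$ | $\sqrt3\,\lvert q\rvert s^2$ |

| Surface | Branch | $k$ (Å$^{-1}$) | $v/ta$ | $\Delta/t$ | $\ell_{1/2}$ (Å) | $\ell$ (Å) |
|---|---|---|---|---|---|---|
| Odd, inner | [001] $z$ | 0.233 | 8.32 | 5.22 | ≥ 17.8 | 23 |
| Odd, inner | [110] $x-y$ | 0.208 | 8.47 | 5.62 | ≥ 16.8 | 21 |
| Odd, both | [111] doublet | 0.230 | 7.56 | 5.68 | ≥ 14.9 | 17 |
| Odd, outer | [110] $z$ | 0.312 | 5.90 | 5.22 | ≥ 12.6 | 16 |
| Odd, outer | [001] $x,y$ | 0.362 | 2.63 | 7.00 | ≥ 4.2 | 4.7 |
| Even | [001] $x,y$ | 0.220 | 4.56 | 9.55 | ≤ 6.3 | 3.9 |
| Even | [110] $x-y$ | 0.280 | 3.35 | 9.35 | ≤ 4.7 | 3.0 |
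| Even | [110] $x+y$ | 0.344 | 3.36 | 9.33 | ≤ 4.7 | 3.0 |
| Even | [111] doublet | 0.288 | 2.13 | 9.67 | ≤ 2.9 | 1.8 |
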